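\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\gl}{\mathit{gl}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title[The order of invariant operators]{The maximal order of invariant
multidifferential operators in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest possible order of an $m$-linear differential
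operator that acts on tensor fields over $\R^n$ and commutes with all
vector fields, when $n$ is large with respect to $m$. It is $2m-1$. For
operators that are only required to commute with divergence-free fields,
it is $2m$.

The tensor fields may be of any type and carry densities of any weight,
and the range of dimensions depends on $m$ alone. We make this range
explicit only for tensors of bounded valence. The first bound fails
whenever $n\leq m-2$.
\end{abstract}
\maketitle

\section{Introduction}

The tensor fields of a given type on a manifold form a module over the Lie
algebra of vector fields. Veblen's problem, which dates from 1928, asks
for the multilinear differential operators that intertwine such modules
(see~\cite{ki,gls}). It is solved for one and for two arguments. Between
irreducible bundles, the only linear invariant operator of positive order
is the exterior differential~\cite{ru,te,ki}. The bilinear ones were
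listed by Grozman~\cite{gr}, and their order is at most $3$.

Much less is known for $m\geq 3$ arguments, a case that figures among the
open problems of~\cite{gr}. On the line, the skew-symmetric operators are
classified in~\cite{ff}, and the ternary ones, whose order can reach $6$,
in~\cite{bo}. In dimension $n$, bounds on the order that depend on the
bundles are given in~\cite{cs,kt}. According to~\cite[\S1.3]{gls},
Kirillov showed that the order is bounded once $n$ and $m$ are fixed. See
also the finiteness theorems of~\cite{fkk}. To our knowledge, the maximal
order has not been determined for any $m\geq 3$ and $n\geq 2$.

We find it here for every $m$ in all sufficiently large dimensions. There
is an integer $n_0(m)$ such that, for $n\geq n_0(m)$, \emph{every
invariant $m$-linear operator between tensor bundles has order at most
$2m-1$} (Theorem~\ref{thm.main}). If invariance is only required under
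divergence-free fields, the bound is $2m$. Both values are attained. The
orders $1$ and $3$ of Rudakov and Grozman, which hold in every dimension,
are thus the first two terms of an arithmetic progression. Our proof gives
no formula for $n_0(m)$, and the maximal order in small dimensions remains
open.

The main point is that $n_0(m)$ does not depend on the bundles. When $n$
is large with respect to the number of tensor indices, invariant operators
can be described by contraction graphs, as in the work of Markl~\cite{ma}.
This says nothing about forms of degree $n/2$, or about a bundle whose
highest weight has $n$ distinct entries. We therefore attach to an
invariant operator a system of linear relations over a free algebra. This
system involves neither the bundles nor $n$. We then show that a simple
module that solves it gives rise to a solution of a much smaller system,
which can be handled with graphs.

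Several classical ideas are used on the way. Moving operators to unused
indices is a device from Olshanski's theory of infinite-dimensional
pairs~\cite{ol}. Our reduction of graphs to forests parallels the one
in~\cite[Lemma 6.6]{jmm}. The study of simple modules adapts the method of
Amitsur and Martindale for generalized polynomial identities~\cite{am,mt}.

Section~\ref{sec.defi} fixes the notation and puts an invariant operator
in polynomial form. The relations are derived in Section~\ref{sec.rel}. In
Section~\ref{sec.bound}, we first bound the order under a strong
hypothesis on the solution of these relations, and then remove this
hypothesis. Section~\ref{sec.max} gives operators of maximal order,
discusses small dimensions, and makes the range of dimensions explicit for
tensors of bounded valence.

\section{Definitions}\label{sec.defi}

\subsection{Tensor fields}
Let $V$ be a finite-dimensional complex $\gl$-module, and let $E_{ps}$ be
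the matrix units. The \emph{tensor fields of type $V$} are the elements of
$\cT(V)=C^\infty(\R^n,V)$, on which a vector field $X$ acts by
\[
L_Xf=\sum_s X^s\del_s f+\sum_{p,s}(\del_pX^s)\,E_{ps}f .
\]
We assume neither that $V$ is irreducible nor that its weights are
integral. Tensor densities of all weights are therefore included.

\subsection{Invariant operators}
Let $m\geq 1$, and consider an $m$-linear differential operator
\[
T:\cT(V_1)\times\cdots\times\cT(V_m)\rightarrow\cT(V).
\]
Its \emph{order} is the largest total number of derivatives that the
arguments receive in one of its terms.

\begin{defi}
The operator $T$ is \emph{invariant} if
\[
L_X\,T(f_1,\ldots,f_m)=\sum_{j=1}^m T(f_1,\ldots,L_Xf_j,\ldots,f_m)
\]
for all vector fields $X$. It is \emph{volume invariant} if this holds for
all divergence-free $X$.
\end{defi}

In both cases $T$ has constant coefficients. A natural multilinear
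operator between tensor bundles on $n$-manifolds is determined by the
invariant operator it induces on $\R^n$. For volume invariance, one may
also start from $\mathit{sl}_n$-modules and let the identity matrix act by
zero.

\subsection{Polynomial form}
Put $V_0=V^*$ and $U=V_0\otimes\cdots\otimes V_m$. Let $\cP$ be the
algebra of polynomials in $m$ points $x_1,\ldots,x_m$ of $\C^n$, with
coordinates $x_j^p$. \emph{Throughout the paper, $x_0=0$. The letter $j$
ranges over $\{1,\ldots,m\}$, while $i$ and $k$ range over
$\{0,\ldots,m\}$.}

The \emph{polynomial form} of $T$ is the linear form $\beta$ on
$\cP\otimes U$ given by
\[
\beta\bigl(g_1(x_1)\cdots g_m(x_m)\otimes v_0\otimes\cdots\otimes v_m\bigr)
=\langle v_0,T(g_1v_1,\ldots,g_mv_m)(0)\rangle .
\]
The order of $T$ is the highest degree in which $\beta$ does not vanish.

Let $e^k_{ps}$ denote the action of $-E_{ps}$ on the factor $V_k$ of $U$.
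Then
\begin{equation}\label{eq.comm}
[e^k_{ps},e^i_{qt}]=\delta_{ki}\,(\delta_{tp}\,e^k_{qs}-\delta_{sq}\,e^k_{pt}).
\end{equation}
If $g$ is a polynomial with $g(0)=0$ and $T$ commutes with $g\del_s$, then
$\beta$ vanishes on the image of the operator
\begin{equation}\label{eq.rho}
\rho(g\del_s)=\sum_j g(x_j)\frac{\del}{\del x_j^s}
-\sum_{k}\sum_p(\del_pg)(x_k)\,e^k_{ps}.
\end{equation}
In particular, the polynomial form of a volume invariant operator is
invariant under $SL_n(\C)$.

There is a converse. Take a linear map
$\cP\otimes V_1\otimes\cdots\otimes V_m\rightarrow V$ that vanishes in
high degree and intertwines the vector fields vanishing at $0$. The
constant coefficient operator that it defines is invariant. Indeed, every
vector field is the sum of a constant field and of a field vanishing at a
given point.

Fix now an integer $r\geq 2$. Let $\cL$ be the span of the monomials
$x^1_{j_1}\cdots x^r_{j_r}$. When $n\geq r+m+2$, we call the indices
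$r+1,\ldots,n-m$ \emph{free}, and we let $K\subset SL_n(\C)$ be the
special linear group of the free coordinates.

\begin{lem}\label{lem.test}
Let $n\geq r+m+2$, and let $T$ be volume invariant of order at least $r$.
There exist a monomial $F\in\cL$, a monomial $G$ in the variables $x^p_j$
with $p>n-m$, and a $K$-invariant vector $v\in U$ such that
$\beta(GF\otimes v)\neq 0$.
\end{lem}

\begin{proof}
The polynomials $Q$ such that $\beta(Q\otimes U)=0$ form an
$SL_n$-submodule $\cP'$ of $\cP$. By Cauchy's formula, the irreducible
constituents of $\cP$ have at most $m$ rows. So $\cP$ is generated by the
polynomials that involve only the indices $p>n-m$. Hence some monomial in
these indices, of degree at least $r$, lies outside $\cP'$.

Write this monomial as $G\,x^{p_1}_{j_1}\cdots x^{p_r}_{j_r}$, and put
$F=x^1_{j_1}\cdots x^r_{j_r}$. It is the image of $GF$ under the operators
$\sum_j x_j^{p_a}\,\del/\del x^a_j$ for $a=1,\ldots,r$, and these come
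from $\mathit{sl}_n$. Thus $\beta(GF\otimes v)\neq0$ for some $v$. Since
$K$ fixes $GF$, we may replace $v$ by its average over a compact form of
$K$.
\end{proof}

\section{Universal relations}\label{sec.rel}

\subsection{Words}
Let $\cA$ be the free associative algebra with unit on the letters
$A_0,\ldots,A_m$. Introduce a commuting indeterminate $t(w)$ for each
nonempty word $w$, and extend $t$ by linearity. Put
\[
\cR=\C[\,t(w)\,]\otimes\cA^{\otimes r},\qquad \cM=\cR\otimes\cL .
\]
Then $\cM$ is a free left $\cR$-module of finite rank. We call the $r$
factors $\cA$ the \emph{slots}, and write $f_a$ for the element $f\in\cA$
placed in slot $a$. We abbreviate $(A_k)_a$ to $A_{k,a}$, and we set
\[
D_{ki}=A_kA_i-\delta_{ki}A_i .
\]

Consider the following elements of $\cM$. Here $a\neq b$ are slots and $f$
is a word. The letter $F$ stands for a monomial in the variables of the
slots that are not displayed.
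\begin{gather}
\bigl((1-\textstyle\sum_kA_k)f\bigr)_a\,x^a_j\,F,\tag{R0}\label{R0}\\
\Bigl(x^a_jx^b_j-\sum_k\bigl(A_{k,a}\,x^a_jx^b_k+A_{k,b}\,x^a_kx^b_j\bigr)\Bigr)F,
\tag{R1}\label{R1}\\
\sum_k\bigl((D_{ki}f)_a\,x^a_jx^b_k+(D_{ki}f)_b\,x^a_kx^b_j\bigr)F,
\tag{R2}\label{R2}\\
\sum_k\bigl((D_{ki}f)_a+t(A_ifA_k)\bigr)x^a_k\,F,\tag{R3}\label{R3}\\
\sum_k\bigl(A_{k,a}+t(A_k)\bigr)x^a_k\,F.\tag{R4}\label{R4}
\end{gather}
Let $\cN_0$ be the submodule generated by \eqref{R0}--\eqref{R3}, and
$\cN_1$ the submodule generated by \eqref{R0}--\eqref{R4}. They depend
only on $m$ and $r$.

\subsection{Evaluation of words}
For a word $w=A_{i_1}\cdots A_{i_l}$ and indices $p_0,\ldots,p_l$, put
\[
e^w(p_0,\ldots,p_l)=e^{i_l}_{p_{l-1}p_l}\cdots e^{i_2}_{p_1p_2}\,e^{i_1}_{p_0p_1}.
\]
We regard this operator as a path from $p_0$ to $p_l$.

Let $\mu=t(w'_1)\cdots t(w'_h)\,(w_1)_1\cdots(w_r)_r$ be a monomial of
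$\cR$. Choose distinct free indices, one for each letter that occurs in
$\mu$. Use them to form
\begin{itemize}
\item a path $e^{w_a}(a,p_1,\ldots,p_l)$ for each slot $a$. Its last index
is denoted by $q_a$, so that $q_a=a$ if $w_a$ is empty;
\item a closed path $e^{w'}(p_0,\ldots,p_{l-1},p_0)$ for each factor
$t(w')$.
\end{itemize}
These paths involve disjoint sets of indices, so they commute. Let
$\widehat\mu$ be their product. Given $T$, $G$ and $v$ as in
Lemma~\ref{lem.test}, we define
\[
\Phi(\mu\,x^1_{j_1}\cdots x^r_{j_r})
=\beta\bigl(G\,x^{q_1}_{j_1}\cdots x^{q_r}_{j_r}\otimes\widehat\mu\,v\bigr).
\]

Suppose that $\mu$ has at most $n-m-r-2$ letters. Then two choices of
indices differ by an even permutation of the free indices. Such a
permutation belongs to $K$, so it fixes $\beta$, $G$ and $v$. Hence $\Phi$
is a well-defined linear form on the span of these monomials. By
Lemma~\ref{lem.test}, it does not vanish on $\cL$.

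\begin{prop}\label{prop.rel}
For each $R\in\cN_0$ there is an integer $n(R)$ with the following
property. If $n\geq n(R)$, then $\Phi(R)=0$ for every volume invariant
operator $T$ of order at least $r$. The same holds for $R\in\cN_1$ and
invariant operators. The integer $n(R)$ does not depend on the modules
$V_k$.
\end{prop}

\begin{proof}
We may assume that $R$ is the product of a monomial $\mu$ and one of the
elements \eqref{R0}--\eqref{R4}. The number of free indices used below is
bounded in terms of $R$, and this fixes $n(R)$.

Form $\widehat\mu$, and put $p=q_a$ and $q=q_b$. Let $\widehat F$ be
obtained from $F$ by replacing each upper index $c$ by $q_c$, and put
$\Psi=G\widehat F\otimes\widehat\mu\,v$. Take new free indices
$s,s_1,\ldots,s_l$, and write
\[
s'=s_l,\qquad \pi=e^{A_if}(s,s_1,\ldots,s_l).
\]
The only factor of $\pi$ that may fail to commute with $e^k_{ps}$ is
$e^i_{ss_1}$. So \eqref{eq.comm} gives
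\begin{equation}\label{eq.key}
e^k_{ps}\,\pi=e^{A_kA_if}(p,s,s_1,\ldots,s_l)
-\delta_{ki}\,e^{A_if}(p,s_1,\ldots,s_l).
\end{equation}
In other words, applying $e^k_{ps}\pi$ prolongs the path of slot $a$ by
$D_{ki}f$, and the new path ends at $s'$. Moreover, $e^k_{s's}\pi$ is a
closed path for the word $A_ifA_k$.

By~\eqref{eq.rho}, we have
\begin{align*}
\rho(x^p\del_s)(x^s_j\Psi)&=x^p_j\Psi-\textstyle\sum_k x^s_j\,e^k_{ps}\Psi,\\
\rho(x^p\del_s)(x^{s'}_j\pi\Psi)&=-\textstyle\sum_k x^{s'}_j\,e^k_{ps}\pi\Psi,\\
\rho(x^px^q\del_s)(x^s_j\Psi)&=x^p_jx^q_j\Psi
-\textstyle\sum_k\bigl(x^s_jx^q_k\,e^k_{ps}+x^p_kx^s_j\,e^k_{qs}\bigr)\Psi,\\
\rho(x^px^q\del_s)(x^{s'}_j\pi\Psi)&=
-\textstyle\sum_k\bigl(x^{s'}_jx^q_k\,e^k_{ps}+x^p_kx^{s'}_j\,e^k_{qs}\bigr)\pi\Psi,\\
\rho(x^px^{s'}\del_s)(\pi\Psi)&=
-\textstyle\sum_k\bigl(x^{s'}_k\,e^k_{ps}+x^p_k\,e^k_{s's}\bigr)\pi\Psi,\\
\rho(x^px^s\del_s)\Psi&=
-\textstyle\sum_k\bigl(x^s_k\,e^k_{ps}+x^p_k\,e^k_{ss}\bigr)\Psi .
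\end{align*}
Apply $\beta$ and use~\eqref{eq.key}. The first line gives $\Phi(R)=0$ for
\eqref{R0} with the empty word, and the second gives it for \eqref{R0}
with the word $A_if$. The last four lines give it for \eqref{R1},
\eqref{R2}, \eqref{R3} and \eqref{R4}, in this order. All the vector
fields used are divergence-free, except the last one.
\end{proof}

\section{The bound on the order}\label{sec.bound}

We want to show that the relations have no nonzero solution when $r$ is
too large. We first treat the case where, in each slot, one of the letters
acts as $1$ and the others as $0$. We then reduce the general case to this
one.

\subsection{Solutions with fixed sources}
Fix a map $u:\{1,\ldots,r\}\rightarrow\{0,\ldots,m\}$. We call $u(a)$ the
\emph{source} of the slot $a$. Given numbers $\lambda_0,\ldots,\lambda_m$,
consider the following elements of $\cL$, where $a\neq b$:
\begin{gather}
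\bigl(x^a_jx^b_j-x^a_jx^b_{u(a)}-x^a_{u(b)}x^b_j\bigr)F,\tag{S1}\label{S1}\\
\bigl(x^a_{u(a)}-\textstyle\sum_k\lambda_kx^a_k\bigr)F.\tag{S2}\label{S2}
\end{gather}

\begin{lem}\label{lem.graph}
Let $P$ be a nonzero linear form on $\cL$. If $P$ vanishes on all the
elements \eqref{S1}, then $r\leq 2m$. If it also vanishes on all the
elements \eqref{S2}, then $r\leq 2m-1$.
\end{lem}

\begin{proof}
Represent the monomial $x^1_{j_1}\cdots x^r_{j_r}$ by the oriented graph
on $\{0,\ldots,m\}$ that has an arrow $u(a)\to j_a$ for each slot $a$. A
graph with an arrow ending at $0$ represents zero. Modulo \eqref{S1}, any
two arrows with the same end satisfy
\begin{equation}\label{eq.arrows}
(k\to j)(i\to j)\equiv(k\to j)(i\to k)+(k\to i)(i\to j),
\end{equation}
the other arrows being left unchanged.

\emph{Cycles.} Taking $j=k$ gives $(k\to i)(i\to k)\equiv0$. So a graph
vanishes if it has a cycle of length $2$, or two loops at one vertex. For
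a longer oriented cycle $k_1\to k_2\to k_3\to\cdots\to k_1$, relation
\eqref{eq.arrows} gives
\[
(k_1\to k_2)(k_2\to k_3)\equiv(k_1\to k_3)(k_2\to k_3)-(k_1\to k_3)(k_2\to k_1).
\]
Both graphs on the right contain a cycle that is shorter by one. By
induction, every graph with an oriented cycle of length at least $2$
vanishes. We discard all these vanishing graphs.

\emph{Reduction.} Call an arrow \emph{proper} if it is not a loop. In a
remaining graph, write $k\prec k'$ if a path of proper arrows leads from
$k$ to $k'$. Let $h(k')$ be the number of vertices $k\prec k'$. Attach to
the graph the triple
\[
\Bigl(\text{number of loops},\ \text{number of pairs }k\prec k',\
-\textstyle\sum_ah(j_a)\Bigr).
\]
Suppose that two proper arrows $k\to j$ and $i\to j$ have the same end,
and apply \eqref{eq.arrows} to them. In each new graph, the end of one
arrow has moved from $j$ to the source of the other.

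If $k=i$, this creates a loop. If $k\neq i$, the loops are unchanged and
all the relations $\prec$ persist. If no new relation appears, then
$\sum_ah(j_a)$ decreases, because the new end precedes $j$. So the triple
increases lexicographically, and the process stops.

Every graph is therefore congruent to a sum of \emph{reduced} graphs.
These have no oriented cycle of length at least $2$, and each vertex
$j\geq1$ carries at most one loop and receives at most one proper arrow.
This proves that $r\leq 2m$. The process has two further properties.
\begin{enumerate}
\item[(a)] It never involves a new vertex. Hence a graph vanishes if more
than $2(m-1)$ of its arrows avoid some vertex $j\geq 1$.
\item[(b)] It creates a loop only at a vertex that is the source of at
least two arrows.
\end{enumerate}

\emph{The case $r=2m$.} Suppose that $P$ also vanishes on \eqref{S2}, and
choose a reduced graph on which $P$ is not zero. Each vertex $j\geq1$
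carries exactly one loop and receives exactly one proper arrow. Choose
$j\geq1$ maximal for $\prec$. Let $a$ be the slot of its loop, and $b$ the
slot of the proper arrow ending at $j$. Then $u(a)=j$ and $u(b)\neq j$,
and the other $2m-2$ arrows avoid $j$. Let $F$ be the monomial that they
form, and put $Q(k,i)=P(x^a_kx^b_iF)$. Thus $Q(j,j)\neq0$.

For $i\neq j$ we have $Q(j,i)=0$ by (a). For $k\neq j$ we have $Q(k,j)=0$.
Indeed, this graph has no loop at $j$, and by (b) it cannot acquire one,
whereas every reduced graph with $2m$ arrows has one. Now apply \eqref{S2}
in slot $a$ and then in slot $b$. This gives
\[
Q(j,j)=\lambda_jQ(j,j)\qquad\text{and}\qquad 0=Q(j,u(b))=\lambda_jQ(j,j),
\]
which is a contradiction.
\end{proof}

\subsection{Simple modules}
We recall two standard facts about a simple module $H$ over a complex
algebra of countable dimension. By Dixmier's lemma, its endomorphisms are
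scalars~\cite[0.5.2]{wa}. By Jacobson's density theorem, the algebra can
then send any finite linearly independent family of vectors of $H$ to any
prescribed family~\cite[\S11]{la}.

Let $H$ be a simple $\cA^{\otimes r}$-module, and let $\cA_a$ be the
algebra of operators on $H$ that come from slot $a$.

\begin{defi}
An element $c\in\cA$ is \emph{small in slot $a$} if the space $c_a\cA_ah$
is finite-dimensional for every $h\in H$.
\end{defi}

These elements form a two-sided ideal of $\cA$.

\begin{lem}\label{lem.small}
Let $h_\nu\in H$ be finitely many linearly independent vectors, and let
$c^\nu\in\cA$. For $f\in\cA$, put $\Lambda(f)=\sum_\nu(c^\nu f)_a\,h_\nu$.
\begin{enumerate}
\item If $\Lambda=0$, then every $c^\nu_a$ is zero on $H$.
\item If $\Lambda$ has finite rank, then every $c^\nu$ is small in slot
$a$.
\item Suppose that there are a slot $b\neq a$ and finitely many
$\bar c^{\,\kappa}\in\cA$ and $\bar h_\kappa\in H$ such that
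$\Lambda(f)=\sum_\kappa(\bar c^{\,\kappa}f)_b\,\bar h_\kappa$ for all $f$.
Then every $c^\nu$ is small in slot $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\nu$, put $c=c^\nu$, and let $h\in H$. By density, some element of
$\cA^{\otimes r}$ sends $h_\nu$ to $h$ and kills the other vectors of the
family. Write it as a finite sum $\sum_\sigma g^\sigma_a\gamma^\sigma$,
where the $\gamma^\sigma$ are decomposable tensors in the slots other than
$a$. Then
\begin{equation}\label{eq.one}
(cf)_a\,h=\sum_\sigma\gamma^\sigma\Lambda(fg^\sigma)\qquad
\text{for all }f\in\cA .
\end{equation}
This proves (1) and (2).

Assume now the hypothesis of (3), and insert it in~\eqref{eq.one}. We get
finitely many $\tilde c^{\,\kappa}\in\cA$ and $\tilde h_\kappa\in H$,
which depend on $h$ but not on $f$, such that
\begin{equation}\label{eq.two}
(cf)_a\,h=\sum_\kappa(\tilde c^{\,\kappa}f)_b\,\tilde h_\kappa\qquad
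\text{for all }f\in\cA .
\end{equation}
We may suppose that $c_a\neq0$ on $H$.

We claim that $H$ contains a simple $\cA_a$-submodule. Take $h\neq0$, and
put $I=\cA_ac_a$. Make $I\otimes H$ an $\cA^{\otimes r}$-module as
follows. Slot $a$ acts on $I$ by left multiplication. An element $g$ in
slot $b$ acts on $H$ as $g_a$. The other slots act on $H$ as before.

Let $\theta=\sum_\sigma g^\sigma_a\,\bar g^\sigma_b\,\gamma^\sigma$ be any
element of $\cA^{\otimes r}$, where the $\gamma^\sigma$ now lie in the
slots other than $a$ and $b$. In~\eqref{eq.two}, replace $f$ by
$f\bar g^\sigma$, apply $g^\sigma_a\gamma^\sigma$ and sum over $\sigma$.
This gives
\[
\sum_\sigma(g^\sigma cf)_a\;\bar g^\sigma_a\gamma^\sigma h
=\sum_\kappa(\tilde c^{\,\kappa}f)_b\;\theta\tilde h_\kappa .
\]
Suppose that $\theta$ kills all the $\tilde h_\kappa$. Then the left-hand
side vanishes for all $f$. Expand the vectors
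$\bar g^\sigma_a\gamma^\sigma h$ in a basis of their span and apply (1).
We obtain
\[
\theta\cdot(c_a\otimes h)
=\sum_\sigma(g^\sigma c)_a\otimes\bar g^\sigma_a\gamma^\sigma h=0 .
\]
The submodule generated by $c_a\otimes h$ is therefore a quotient of a
submodule of a finite sum of copies of $H$, and so it has finite length.
It has the form $I\otimes H'$ with $H'\neq0$. Each left ideal
$I'\subset I$ of $\cA_a$ yields a submodule $I'\otimes H'$ of it. Hence
$I$ contains a minimal left ideal $I_0$. Choose $h_0$ with $I_0h_0\neq0$.
Then $S=I_0h_0$ is a simple $\cA_a$-submodule, and the claim is proved.

The sum of the submodules isomorphic to $S$ is stable under all slots, so
it equals $H$. By Dixmier's lemma, $H=S\otimes H''$, where slot $a$ acts
on $S$ and the other slots act on $H''$. Return to~\eqref{eq.two} with an
arbitrary $h$. As $f$ varies, the left-hand side stays in $S\otimes H_0''$
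for some finite-dimensional $H_0''\subset H''$. The right-hand side stays
in $S_0\otimes H''$ for some finite-dimensional $S_0\subset S$. Thus
$c_a\cA_ah\subset S_0\otimes H_0''$, and $c$ is small in slot $a$.
\end{proof}

We shall also need the exchange property of finite-dimensional algebras
(cf.~\cite{ni}). We include its short proof.

\begin{lem}\label{lem.exch}
Let $\cE$ be a finite-dimensional algebra with unit, and let
$\alpha_1,\ldots,\alpha_l\in\cE$ have sum $1$. There exist
$g_1,\ldots,g_l\in\cE$ such that the $\alpha_\nu g_\nu$ are orthogonal
idempotents with sum $1$.
\end{lem}

\begin{proof}
Decompose the right module $\cE$ into indecomposable summands $\cE_\sigma$.
Each of them is simple modulo its radical. The images of the maps
$\cE_\sigma\rightarrow\cE$, $y\mapsto\alpha_\nu y$, span $\cE$. So some of
these maps add up to a map, defined on the direct sum of their domains,
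that is bijective modulo the radicals. By Nakayama's lemma this map is
onto. It therefore splits, and its kernel vanishes by the same lemma.
Hence $\cE=\bigoplus_\nu I_\nu$ with right ideals
$I_\nu\subset\alpha_\nu\cE$. The components of $1$ in this decomposition
are the required idempotents.
\end{proof}

\subsection{The general case}

\begin{prop}\label{prop.zero}
If $r=2m+1$, then $\cN_0=\cM$. If $r=2m$, then $\cN_1=\cM$.
\end{prop}

\begin{proof}
Suppose not. The quotient of $\cM$ by the submodule in question is
finitely generated, so it has a simple quotient $H$. Let
$B:\cL\rightarrow H$ be the natural map. Its image generates $H$, so
$B\neq0$. By Dixmier's lemma, the $t(w)$ act on $H$ as scalars. Thus $H$
is a simple $\cA^{\otimes r}$-module. By \eqref{R0}, the sum $\sum_kA_k$
acts as the identity in each slot.

\emph{Step 1: a partition of $\{0,\ldots,m\}$.} Let $J$ be the ideal of
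the elements of $\cA$ that are small in every slot. For $y\in\C^{m+1}$,
put $A(y)=\sum_ky_kA_k$, so that $\sum_ky_kD_{ki}=A(y)A_i-y_iA_i$. Let
\[
\cY=\Bigl\{y\in\C^{m+1}:\ \sum_ky_kD_{ki}\in J\text{ for all }i\Bigr\}.
\]
Give $\C^{m+1}$ the componentwise product. Then $y\in\cY$ if and only if
$A(y)A(z)\equiv A(yz)$ modulo $J$ for all $z$. The unit belongs to $\cY$.
For $y,y'\in\cY$ we have
\[
A(yy')A(z)\equiv A(y)A(y')A(z)\equiv A(y)A(y'z)\equiv A(yy'z).
\]
So $\cY$ is a subalgebra with unit. It therefore consists of the vectors
that are constant on the blocks of some partition of $\{0,\ldots,m\}$. For
a block $Z$, put $A_Z=\sum_{k\in Z}A_k$. Then
\begin{equation}\label{eq.blocks}
A_ZA_{Z'}-\delta_{ZZ'}A_Z\in J .
\end{equation}

We claim that $B(x^b_kF)$ depends only on the block of $k$, for every slot
$b$ and every monomial $F$ in the other slots. Write
\[
B(x^b_kF)=\sum_\nu y^\nu_k\,h_\nu\qquad(k=0,\ldots,m)
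\]
with linearly independent $h_\nu$. Fix $i$, and put
$c^\nu=\sum_ky^\nu_kD_{ki}$. For any slot $a$,
\[
\sum_\nu(c^\nu f)_a\,h_\nu=\sum_k(D_{ki}f)_a\,B(x^b_kF).
\]
If $a=b$, then \eqref{R3} shows that this vector lies in the span of the
$h_\nu$. So Lemma~\ref{lem.small}(2) applies. If $a\neq b$, write
$F=x^a_jF'$. By \eqref{R2}, the vector equals
$-\sum_k(D_{ki}f)_b\,B(x^a_kx^b_jF')$, and Lemma~\ref{lem.small}(3)
applies. Hence $c^\nu\in J$, that is, $y^\nu\in\cY$. This proves the
claim.

\emph{Step 2: a finite-dimensional algebra.} Let $\cA^\circ$ be the
subalgebra with unit generated by the $A_Z$. By induction on the length of
a product,
\[
\cA^\circ=\C1+\sum_Z\C A_Z+\sum_{Z,Z'}(A_ZA_{Z'}-\delta_{ZZ'}A_Z)\,\cA^\circ .
\]
By~\eqref{eq.blocks}, the space $\cA^\circ_ah$ is thus finite-dimensional
for all $a$ and $h$. It follows that $H_0=(\cA^\circ)^{\otimes r}B(\cL)$
is finite-dimensional.

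Let $\cE$ be the quotient of $\cA^\circ$ by the ideal of the elements that
kill $H_0$ in every slot. It is finite-dimensional, and $\sum_ZA_Z=1$ in
$\cE$. By Lemma~\ref{lem.exch}, there are $g_Z\in\cA^\circ$ such that the
images $\eps_Z$ of $A_Zg_Z$ in $\cE$ are orthogonal idempotents with sum
$1$. Put $g_i=g_Z$ for $i\in Z$. Choose one element $k$ in each block $Z$
and put $\eps_k=\eps_Z$. Put $\eps_k=0$ for all other $k$.

\emph{Step 3: replacing the letters by idempotents.} Let
$h_0,\ldots,h_m\in H_0$ be a family that takes a constant value $h_Z$ on
each block $Z$. Then, in any slot $a$,
\begin{align*}
\sum_{i,k}(D_{ki}g_i)_a\,h_k
&=\sum_{Z,Z'}(A_ZA_{Z'}g_{Z'})_a\,h_Z-\sum_Z(A_Zg_Z)_a\,h_Z\\
&=\sum_k(A_k-\eps_k)_a\,h_k .
\end{align*}
By Step 1, this applies to all the families that occur in \eqref{R2} and
\eqref{R3}. Take $f=g_i$ in \eqref{R2}, sum over $i$ and add the result to
\eqref{R1}. We get
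\begin{equation}\label{eq.E1}
B(x^a_jx^b_jF)=\sum_k\bigl(\eps_{k,a}\,B(x^a_jx^b_kF)+\eps_{k,b}\,B(x^a_kx^b_jF)\bigr).
\end{equation}
If $r=2m$, take also $f=g_i$ in \eqref{R3}, sum over $i$ and subtract the
result from \eqref{R4}. We get
\begin{equation}\label{eq.E2}
\sum_k(\eps_{k,a}-\lambda_k)\,B(x^a_kF)=0,\qquad
\lambda_k=\sum_it(A_ig_iA_k)-t(A_k).
\end{equation}
The scalars $\lambda_k$ do not depend on $a$.

As $u$ runs over the maps $\{1,\ldots,r\}\rightarrow\{0,\ldots,m\}$, the
operators $\eps_u=\prod_a\eps_{u(a),a}$ add up to the identity of $H_0$.
So there are a map $u$ and a linear form $\varphi$ on $H_0$ such that
$P=\varphi\circ\eps_u\circ B$ is not zero. We have
$\eps_u\eps_{k,a}=\delta_{k,u(a)}\eps_u$. Hence \eqref{eq.E1} shows that
$P$ vanishes on \eqref{S1}. If $r=2m$, then \eqref{eq.E2} shows that it
vanishes on \eqref{S2} as well. In both cases this contradicts
Lemma~\ref{lem.graph}.
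\end{proof}

\begin{thm}\label{thm.main}
For each $m\geq1$ there is an integer $n_0(m)$ with the following
property. Let $n\geq n_0(m)$, and let $V_1,\ldots,V_m,V$ be arbitrary
finite-dimensional $\gl$-modules. Then an $m$-linear differential operator
\[
T:\cT(V_1)\times\cdots\times\cT(V_m)\rightarrow\cT(V)
\]
has order at most $2m-1$ if it is invariant, and order at most $2m$ if it
is volume invariant.
\end{thm}

\begin{proof}
Take $r=2m$ in the first case and $r=2m+1$ in the second. By
Proposition~\ref{prop.zero}, each of the $m^r$ monomials $F$ of $\cL$
belongs to $\cN_1$ in the first case, and to $\cN_0$ in the second. Let
$n_0(m)$ exceed $3m+3$ and all the corresponding integers $n(F)$ of
Proposition~\ref{prop.rel}. If $T$ had order at least $r$, then $\Phi$
would vanish on $\cL$. This contradicts Lemma~\ref{lem.test}.
\end{proof}

Let $L_1$ be the Lie algebra of the polynomial vector fields that vanish
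to second order at $0$.

\begin{cor}
If $n\geq n_0(m)$, the coinvariants of $L_1$ in any tensor product of $m$
modules of polynomial tensor fields vanish in all polynomial degrees
greater than $2m-1$.
\end{cor}

\begin{proof}
The component of degree $l$ of the coinvariants is a finite-dimensional
$\gl$-module $V$. If it is not zero, the projection onto it defines an
invariant operator of order $l$ with values in $\cT(V)$, by the converse
stated in Section~\ref{sec.defi}.
\end{proof}

\section{Operators of maximal order}\label{sec.max}

\subsection{Sharpness}
Let $\omega_1,\ldots,\omega_m$ be forms of degree $n-1$. Write
$d\omega_j=\phi_j\,\mathrm{vol}$, where $\mathrm{vol}$ is the standard
volume form.

\begin{prop}
The bounds of Theorem~\ref{thm.main} are attained for all $n\geq m-1$.
\end{prop}

\begin{proof}
The operator $d\phi_1\otimes\cdots\otimes d\phi_m$ is volume invariant and
has order $2m$. Consider next
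\begin{equation}\label{eq.J}
\sum_{j=1}^m(-1)^{j-1}\phi_j\;d\phi_1\wedge\cdots\wedge\widehat{d\phi_j}
\wedge\cdots\wedge d\phi_m\otimes\mathrm{vol}^m .
\end{equation}
Where $\phi_1\neq0$, this equals
$d(\phi_2/\phi_1)\wedge\cdots\wedge d(\phi_m/\phi_1)\otimes(d\omega_1)^m$,
which does not depend on the coordinates. So the operator \eqref{eq.J} is
invariant. It is not zero when $n\geq m-1$, and its order is $2m-1$.
\end{proof}

For $m=2$, the operator \eqref{eq.J} is Grozman's third order operator
$T_1$ of~\cite{gr}. For $m=3$, we find that the maximal order is $5$ in
large dimension, whereas it is $6$ on the line.

\subsection{Small dimensions}
Some restriction on the dimension is necessary. This is shown by the
classical Wronskian construction.

\begin{prop}
If $1\leq n\leq m-2$, there is an invariant $m$-linear operator of order
at least $2m$. Hence $n_0(m)\geq m-1$.
\end{prop}

\begin{proof}
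The $m$th exterior power of the space of polynomial volume forms is graded
by the polynomial degree. Let $l$ be its lowest degree. There are only
$n+1$ monomials of degree at most $1$, so $l\geq n+2(m-1-n)\geq m$.

The quotient $V$ by the components of degree greater than $l$ is a module
over the vector fields that vanish at $0$, and $L_1$ acts trivially on it.
The projection onto $V$ thus defines an invariant operator $W$ of order
$l$ on volume forms. Then $W(d\omega_1,\ldots,d\omega_m)$ is invariant and
has order $m+l\geq2m$.
\end{proof}

For $n=1$, this operator has order $m(m+1)/2$. We do not know whether the
bound $2m-1$ already holds for $n=m-1$.

\subsection{Tensors of bounded valence}
The only non-explicit step in the proof of Theorem~\ref{thm.main} is the
passage to a simple quotient. It can be avoided when the valence is small
compared with $n$.

\begin{prop}
Suppose that each of $V_1,\ldots,V_m,V$ is a tensor product of a
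one-dimensional module and of copies of $\C^n$ and $\C^{n*}$. Let $\nu$ be
the total number of these copies. Then both bounds of
Theorem~\ref{thm.main} hold for $n\geq\nu+5m+3$.
\end{prop}

\begin{proof}
Take $r=2m$ or $r=2m+1$ as before, and suppose that $T$ has order at least
$r$. In the proof of Lemma~\ref{lem.test}, omit the averaging and choose
for $v$ a tensor product of standard basis vectors. At most $\nu$ indices
occur in $v$. So there are $r+1$ distinct free indices $1',\ldots,r',s$
that do not occur in it.

For $F\in\cL$, let $F'$ be obtained by replacing each upper index $a$ by
$a'$. Put $v_u=\prod_ae^{u(a)}_{aa'}\,v$. Invariance under the fields
$x^a\del_{a'}$ gives
\[
\beta(GF\otimes v)=\sum_u\beta(GF'\otimes v_u).
\]
Hence $P(F)=\beta(GF'\otimes v_u)$ is a nonzero form on $\cL$ for some
$u$.

Since $e^k_{a's}v=0$, formula \eqref{eq.comm} shows that $e^k_{a's}v_u=0$
unless $k=u(a)$. Invariance under $x^{a'}\del_s$ then gives, for a
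monomial $F$ in the slots other than $a$,
\[
\beta(G\,x^s_jF'\otimes e^k_{a's}v_u)=\delta_{k,u(a)}\,P(x^a_jF).
\]
Moreover, $e^k_{ss}v_u=-\lambda_kv_u$, where $\lambda_k$ is the weight of
the one-dimensional factor of $V_k$. As in the proof of
Proposition~\ref{prop.rel}, the fields $x^{a'}x^{b'}\del_s$ now show that
$P$ vanishes on \eqref{S1}. If $T$ is invariant, the fields
$x^{a'}x^s\del_s$ show that it vanishes on \eqref{S2}. This contradicts
Lemma~\ref{lem.graph}.
\end{proof}

\end{document}
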